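\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\iMor}{\mu_{\mathrm{Morse}}}
\newcommand{\icon}{\mu_{\mathrm{con}}}
\newcommand{\ispec}{\mu_{\mathrm{spec}}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cU}{\mathcal U}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cJ}{\mathcal J}
\DeclareMathOperator{\spfl}{sf}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sgn}{sign}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{proposition}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[teo]{Definition}
\newtheorem{example}[teo]{Example}

\title[An absolute Morse index theorem]{An Absolute Morse Index Theorem for Perturbed Geodesics on semi-Riemannian Manifolds}
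\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
When the metric is indefinite, the Hessian of the energy at a perturbed geodesic has infinitely many negative eigenvalues. The index theorem of Musso, Pejsachowicz and Portaluri replaces their number by a spectral flow. We show that the number itself can be used. After the Weyl term is subtracted, the counting function of the negative eigenvalues stays asymptotically between $\icon-\nu$ and $\icon$, and has mean value $\icon-\nu/2$. Here $\icon$ is the conjugate index and $\nu$ is the index of the metric. This holds for every perturbed geodesic and every auxiliary metric used to define the eigenvalues. We determine when the average can be replaced by an upper limit, and we treat all end point conditions, for which an explicit real boundary term appears. As a consequence we compute the eta invariant and the phase of the regularized determinant of the Hessian.
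\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a semi-Riemannian manifold of dimension $n$ and index $\nu$, and let $V\colon[0,1]\times M\to\R$ be smooth. A \emph{perturbed geodesic}, or \emph{$p$-geodesic}, is a solution $\gamma\colon[0,1]\to M$ of
\[
\tfrac{D}{dx}\gamma'(x)+\nabla V(x,\gamma(x))=0 .
\]
Such curves are the critical points of the energy $\int_0^1\big(\frac12g(\gamma',\gamma')-V(x,\gamma)\big)dx$ among paths with given end points. We write $h$ for the Hessian at $\gamma$. An instant $t\in(0,1]$ is \emph{conjugate} if the space of Jacobi fields vanishing at $0$ and at $t$ has dimension $m(t)>0$. The curve $\gamma$ is \emph{nondegenerate} if $m(1)=0$.

For $\nu=0$, Morse's theorem says that the number of negative eigenvalues of $h$ is $\sum_{0<t<1}m(t)$. For $\nu>0$ that number is infinite, and conjugate instants may accumulate. Musso, Pejsachowicz and Portaluri \cite{MPP} found a substitute for each side. Their spectral index $\ispec(\gamma)$ is minus the spectral flow of the Hessians along the initial arcs of $\gamma$. Their conjugate index $\icon(\gamma)$ is the Brouwer degree of a Wronskian whose zeros are the conjugate instants. They proved that $\ispec(\gamma)=\icon(\gamma)$ for nondegenerate $\gamma$. Both definitions are recalled in section \ref{sec:con}, in a form that allows $m(1)>0$.

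Let us review the other results in this direction. Helfer \cite{H} counted the negative eigenvalues of the Jacobi operator in a Krein space, with their signatures. Piccione and Tausk \cite{PT} used the index and coindex of $h$ on two special subspaces, and Abbondandolo and Majer \cite{AM} used the index of a Fredholm pair. Spectral flow formulas were obtained for degenerate geodesics in \cite{GPP}, for closed geodesics in \cite{BP}, and for general Lagrangians and boundary conditions in \cite{Z}. Waterstraat \cite{W} gave a $K$-theoretic proof of the theorem of \cite{MPP}. The degree formula was extended to all self-adjoint boundary conditions by Portaluri and Wu \cite{PW}, and to non-self-adjoint systems in \cite{PWY}. In all these theorems the Morse index is replaced by a relative or signed count.

Our purpose is to recover the original form of Morse's theorem, in which one counts the negative eigenvalues of the single form $h$. Eigenvalues require a scalar product. We call \emph{auxiliary metric} any smooth positive definite metric $\bar g$ on $\gamma^*TM$; no relation with $g$ is assumed. Let
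\[
0>-r_1^2\ge-r_2^2\ge\cdots
\]
be the negative eigenvalues of $h$ with respect to $\int_0^1\bar g(\xi,\xi)\,dx$, repeated according to multiplicity, and put $N(r)=\#\{k:r_k\le r\}$. Write $g=\bar g(P\,\cdot,\cdot)$, and let $P_-$ be the restriction of $P$ to its negative spectral subspace. We set
\[
\ell=\int_0^1\Tr|P_-(x)|^{-1/2}\,dx,\qquad \cE(r)=N(r)-\frac{\ell r}{\pi}.
\]
Thus $\cE(r)$ is the excess of the number of negative eigenvalues over its Weyl term. We define the \emph{Morse index} of $\gamma$ by
\begin{equation}\label{eq:def}
\iMor(\gamma)=\frac\nu2+\lim_{R\to\infty}\frac1R\int_0^R\cE(r)\,dr .
\end{equation}
For $\nu=0$ we have $\ell=0$, and this is the usual Morse index. In general it is not evident that the limit exists, that $\iMor(\gamma)$ is an integer, or that it is independent of $\bar g$.

\begin{teo}\label{thm:main}
Let $\gamma$ be any $p$-geodesic, degenerate or not, and let $\bar g$ be any auxiliary metric. Then the limit in \eqref{eq:def} exists, with error $O(R^{-1}\log R)$, and
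\[
\iMor(\gamma)=\ispec(\gamma)=\icon(\gamma).
\]
Moreover there is a constant $C$ such that, for all $r\ge1$,
\begin{equation}\label{eq:bounds}
\icon(\gamma)-\nu-\frac Cr\ \le\ N(r)-\frac{\ell r}\pi\ \le\ \icon(\gamma)+\frac Cr .
\end{equation}
\end{teo}

In two cases the result is especially simple. If $M$ is Lorentzian, that is $\nu=1$, then for a geodesic of any causal character, and indeed for any $p$-geodesic,
\begin{equation}\label{eq:lorentz}
r_k=\frac\pi\ell\,\big(k-\icon(\gamma)\big)+O(1/k).
\end{equation}
So the conjugate index is the shift in the numbering of the negative eigenvalues. If $\nu$ is arbitrary and $P^2=1$, then for all large integers $k$
\begin{equation}\label{eq:adapted}
N\big((k+\tfrac12)\pi\big)=\nu k+\icon(\gamma).
\end{equation}

In view of \eqref{eq:bounds}, one would like to dispense with the average and assert that $\icon(\gamma)=\limsup\cE$. The next theorem settles this question.

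\begin{teo}\label{thm:sharp}
Let $\nu\ge1$. For every $p$-geodesic $\gamma$ and every auxiliary metric,
\begin{equation}\label{eq:limsup}
\icon(\gamma)-\frac{\nu-1}2\ \le\ \limsup_{r\to\infty}\cE(r)\ \le\ \icon(\gamma).
\end{equation}
\begin{enumerate}
\item[(i)] Suppose that the eigenvalues of $P_-$ have constant multiplicities, or that $g$ and $\bar g$ are real analytic in some frame along $\gamma$. Then $\limsup\cE=\icon(\gamma)$ and $\liminf\cE=\icon(\gamma)-\nu$.
\item[(ii)] For every $\gamma$ there is a smooth auxiliary metric for which the first inequality in \eqref{eq:limsup} is an equality.
\end{enumerate}
\end{teo}

Hence the formula $\icon(\gamma)=\limsup\cE$ holds for all auxiliary metrics if and only if $\nu\le1$.

We can also let the end points vary. Let $\mathcal B$ be any submanifold of $M\times M$; the metric may degenerate on it. Let $\gamma$ be a critical point of the energy among paths with $(\gamma(0),\gamma(1))\in\mathcal B$. Let $X$ be the tangent space of $\mathcal B$ at $(\gamma(0),\gamma(1))$, and put $d=\dim X$. Formula \eqref{eq:def}, applied to the Hessian $h$ of this problem, defines $\iMor(\gamma,\mathcal B)$. Write $\partial\xi=(\xi(0),\xi(1))$, and let $\cJ_X$ be the space of Jacobi fields with $\partial\xi\in X$. The integer
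\[
\kappa=\ind\big(h|_{\cJ_X}\big)+\dim\big(X/\partial\cJ_X\big)
\]
is a version of the classical order of concavity (compare \cite{BTZ,BP}). Finally let $k_1,\dots,k_d\in[-1,1]$ be the eigenvalues of the form $\bar g(P|P|^{-1/2}\cdot,\cdot)$ with respect to $\bar g(|P|^{1/2}\cdot,\cdot)$, where both forms are summed over the two end points and restricted to $X$.

\begin{teo}\label{thm:ends}
The limit defining $\iMor(\gamma,\mathcal B)$ exists, and
\[
\iMor(\gamma,\mathcal B)=\icon(\gamma)+\kappa-\sum_{j=1}^d\Big(\frac14-\frac1\pi\arctan k_j\Big).
\]
The excess $\cE(r)$ differs from its mean value by at most $\nu+O(1/r)$. If $\mathcal B$ is a product of two submanifolds of $M$, it differs by at most $\nu/2+O(1/r)$.
\end{teo}

The last sum vanishes for Riemannian metrics. In general it is not an integer, so no spectral flow can detect it.

Apart from the construction in Theorem \ref{thm:sharp}(ii), the proofs use only that $h$ has the form \eqref{eq:h} below. They therefore apply to extremals of any smooth Lagrangian $L(x,q,\dot q)$ with $L_{\dot q\dot q}$ nondegenerate, this form taking the place of $g$. We do not consider Lagrangians of higher order. The introduction of \cite{MPP} leaves open how the Morse index is related to regularized determinants. Section \ref{sec:zeta} gives such a relation.

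Some comments on the method and its sources follow. If $\bar g$ makes a parallel $g$-orthonormal frame orthonormal, then $h$ is a bounded perturbation of an operator with constant coefficients. In that case \eqref{eq:adapted} can be deduced from the spectral flow theorem by perturbation theory; compare the asymptotics in \cite{CK,Bo}, where the leading coefficient is the identity. For a general $\bar g$ the eigenvalues of the leading coefficient vary and may cross on an arbitrary closed set, so we avoid diagonalizing it. Counting eigenvalues by the phases of a unitary matrix is classical \cite{At}, and we use it as Kottos and Smilansky \cite{KS} do for quantum graphs. Indefinite operators with constant coefficients on graphs were studied by Hussein \cite{Hu}. For first order operators, related phase sums connect eta invariants with Maslov indices \cite{CLM,LW}. The example in Theorem \ref{thm:sharp}(ii) is modelled on the adiabatic half passage of magnetic resonance.

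Section \ref{sec:phase} collects the properties of a phase function on unitary matrices. In section \ref{sec:morse} we prove that the Morse index exists, and in section \ref{sec:con} we express the conjugate index through counting functions. Theorems \ref{thm:main} and \ref{thm:sharp} are proved in section \ref{sec:proof}, and Theorem \ref{thm:ends} in section \ref{sec:ends}. Section \ref{sec:zeta} deals with zeta functions and determinants.

\section{A phase function for paths of unitary matrices}\label{sec:phase}

For a unitary matrix $T$ of order $k$ with eigenvalues $e^{i\theta_j}$, $0\le\theta_j<2\pi$, put
\[
f(T)=\sum_{j=1}^k\Big(\frac12-\frac{\theta_j}{2\pi}\Big).
\]
Clearly $|f(T)|\le k/2$ and $e^{-2\pi if(T)}=\det(-T)$. For unitary $T_1,T_2$ of equal order we have
\begin{equation}\label{eq:off}
f\begin{pmatrix}0&T_1\\T_2&0\end{pmatrix}=f(T_1T_2),
\end{equation}
because each eigenvalue $e^{i\theta}$ of $T_1T_2$ produces the two angles $\theta/2$ and $\theta/2+\pi$.

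If $1$ is not an eigenvalue of $T$, then
\begin{equation}\label{eq:log}
f(T)=-\tfrac1\pi\im\Tr\log(1-T),
\end{equation}
with the principal logarithm. We use \eqref{eq:log} to extend $f$ to all contractions without the eigenvalue $1$. On that set $f$ is locally Lipschitz, and $-\pi f(T)$ is an argument of $\det(1-T)$.

\begin{lemma}\label{lem:jump}
\begin{enumerate}
\item[(i)] Let $T(s)$ be a smooth unitary path and $\Theta(s)$ a continuous argument of $\det T(s)$. Suppose that $-iT^*\dot T$ is positive definite on $\ker(1-T(s))$ for every $s$. Then $f(T(s))+\Theta(s)/2\pi$ is a right continuous step function, whose jump at $s$ is $\dim\ker(1-T(s))$.
\item[(ii)] If $T,T_0$ are unitary of order $k$, $\ve>0$ and $\|T-T_0\|\le\ve/2$, then
\[
f(e^{-i\ve}T_0)-k\ve\le f(T)\le f(e^{i\ve}T_0)+k\ve .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The function takes values in $k/2+\Z$, and it is continuous where $1$ is not an eigenvalue. At any other point $s_0$, first order perturbation theory \cite[II, \S5.4]{K} shows that the eigenvalues near $1$ are $1+i\beta_j(s-s_0)+o(s-s_0)$ with $\beta_j>0$. Each of them contributes a jump $+1$.

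(ii) Write $T=T_0e^{iH}$ with $H$ Hermitian and $\|H\|\le\pi\ve/4<\ve$. Apply (i) to the paths $Te^{is(\ve+H)}$, $-1\le s\le0$, and $Te^{is(\ve-H)}$, $0\le s\le1$.
\end{proof}

\begin{lemma}\label{lem:schur}
Let $T$ be unitary, with blocks $T_{\pm\pm}$ relative to an orthogonal splitting, and suppose that $1-T_{++}$ is invertible. Then
\[
\widehat T=T_{--}+T_{-+}(1-T_{++})^{-1}T_{+-}
\]
is unitary. If $1$ is not an eigenvalue of $T$, then $f(T)=f(T_{++})+f(\widehat T)$.
\end{lemma}

\begin{proof}
For $x_+=(1-T_{++})^{-1}T_{+-}x_-$ we have $T(x_+,x_-)=(x_+,\widehat Tx_-)$. Hence $\widehat T$ is unitary. In the same way $\widehat{sT}$ is a contraction for $0\le s\le1$. Since
\[
\det(1-sT)=\det(1-sT_{++})\det(1-\widehat{sT})\ne0,
\]
the function $f(sT)-f(sT_{++})-f(\widehat{sT})$ is continuous with values in $2\Z$. It vanishes at $s=0$.
\end{proof}

\begin{lemma}\label{lem:mean}
Let $W(z)$ be an entire $k\times k$ matrix function which is unitary for real $z$ and satisfies $\|W(z)\|\le e^{-\delta\im z}$ for $\im z\ge0$, where $\delta>0$. Then $\big|\int_a^bf(W(r))\,dr\big|$ is bounded by a constant depending only on $k$ and $\delta$.
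\end{lemma}

\begin{proof}
The function $F=\Tr\log(1-W)$ is holomorphic in the upper half plane, and $|F(r+is)|\le-k\log(1-e^{-\delta s})$. This bound is integrable over $0<s<\infty$. Moving the contour upwards, we bound $\int_a^bF(r+is)\,dr$ independently of $a$, $b$ and $s>0$. Now $|\im F|\le k\pi/2$, and $\im F(r+is)\to-\pi f(W(r))$ as $s\to0$, except at the isolated zeros of $\det(1-W)$. The claim follows by dominated convergence.
\end{proof}

\section{The Morse index}\label{sec:morse}

We treat all end point conditions at once; fixed end points correspond to $X=0$. The positive and negative spectral subspaces of $P$ are smooth subbundles of $\gamma^*TM$. Choose a $\bar g$-orthonormal frame adapted to them. In this frame
\[
P=JG^2,\qquad J=1_{n-\nu}\oplus(-1_\nu),\qquad G=G_+\oplus G_->0,
\]
and the Hessian is the restriction to $\{u\in H^1:\partial u\in X\}$ of a form
\begin{equation}\label{eq:h}
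h(u)=\int_0^1\big(\langle Pu',u'\rangle+2\langle Qu,u'\rangle-\langle Su,u\rangle\big)dx+\langle B\,\partial u,\partial u\rangle .
\end{equation}
The coefficients are real and smooth, and $P,S,B$ are symmetric. Put
\[
v=Pu'+Qu,\qquad Au=-v'+Q^\top u'-Su,\qquad \partial'u=(-v(0),v(1))+B\,\partial u .
\]
Integration by parts gives Green's formula
\begin{equation}\label{eq:green}
h(u,\phi)=\int_0^1\langle Au,\phi\rangle\,dx+\langle\partial'u,\partial\phi\rangle ,
\end{equation}
which we also use, in Hermitian form, for complex functions. The Jacobi fields are the solutions of $Au=0$. The eigenvalues of $h$ are those of $A$ under the boundary conditions $\partial u\in X$, $\partial'u\perp X$. This is a regular self-adjoint problem, so its spectrum is real and discrete.

Let $\mathbf G=G(0)\oplus G(1)$ and $r>0$. To a complex solution of $Au=-r^2u$ we attach the scaled boundary data
\[
Y=(r\mathbf G)^{1/2}\partial u,\qquad \Pi=(r\mathbf G)^{-1/2}\partial'u .
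\]
By \eqref{eq:green}, $Y^*\Pi$ is real. Hence $|Y\pm i\Pi|^2=|Y|^2+|\Pi|^2$, which vanishes only for $u=0$. The solutions form a space of dimension $2n$, so there is a unique unitary matrix $\cU(r)$, smooth in $r$, with
\[
Y+i\Pi=\cU(r)(Y-i\Pi)
\]
for all of them. Let $E_X$ be the orthogonal projection onto $\mathbf G^{1/2}X$, and let $\cR=2E_X-1$. The boundary conditions are equivalent to $\cR(Y+i\Pi)=Y-i\Pi$. Therefore the multiplicity of the eigenvalue $-r^2$ is $\dim\ker(1-\cR\,\cU(r))$.

\begin{lemma}\label{lem:cont}
The function $\Phi(r)=N(r)-f(\cR\,\cU(r))$ is continuous for $r>0$, and $e^{2\pi i\Phi}=\det(\cR\,\cU)$.
\end{lemma}

\begin{proof}
The identity holds because $N$ is an integer and the order $2n$ is even. For the continuity it is enough to check the hypothesis of Lemma \ref{lem:jump}(i), since then $N$ and $f(\cR\,\cU)$ are right continuous with the same jumps.

Let $u$ be a family of solutions depending smoothly on $r$, and let $\xi=Y-i\Pi$. Differentiating $\cU\xi=Y+i\Pi$ in $r$ gives
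\begin{align*}
-i\,\xi^*\cU^*\dot\cU\xi&=2\big(Y^*\dot\Pi-\Pi^*\dot Y\big)\\
&=2\big((\partial u)^*\partial'\dot u-(\partial'u)^*\partial\dot u\big)-\tfrac2rY^*\Pi
=4r\|u\|_{L^2}^2-\tfrac2rY^*\Pi .
\end{align*}
The last step uses \eqref{eq:green} and $A\dot u=-r^2\dot u-2ru$. If $\xi\in\ker(1-\cR\,\cU)$, then $Y^*\Pi=0$, so the expression is positive for $\xi\ne0$.
\end{proof}

We now describe $\cU(r)$ for large $r$. Put
\begin{equation}\label{eq:Gamma}
\Omega=G_-^{-1},\qquad \Gamma=(G^{1/2})'G^{-1/2}-G^{1/2}P^{-1}QG^{-1/2}.
\end{equation}
Let $K$ and $K_1$ be the skew-symmetric and the symmetric part of the block $\Gamma_{--}$. For $z\in\C$, let $U(z)$ be the propagator from $x=0$ to $x=1$ of the system
\begin{equation}\label{eq:model}
w'=(iz\Omega+K)w,\qquad w\in\C^\nu .
\end{equation}
The function $U$ is entire, and unitary on the real axis. Since $\Omega>0$, we have $\|U(z)\|\le e^{-\delta\im z}$ in the upper half plane, for some $\delta>0$. Since $\Tr K=0$,
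\begin{equation}\label{eq:det}
\det U(z)=e^{i\ell z}.
\end{equation}
Split the space $\C^{2n}$ of boundary data into the eigenspaces of $J\oplus J$, of dimensions $2(n-\nu)$ and $2\nu$.

\begin{proposition}\label{prop:wkb}
As $r\to\infty$,
\[
\cU(r)=i\,1_{2(n-\nu)}\oplus W(r)+O(1/r),\qquad\text{where}\quad W=\begin{pmatrix}0&U^\top\\U&0\end{pmatrix}.
\]
The estimate is uniform when the coefficients depend smoothly on a parameter in a compact interval.
\end{proposition}

\begin{proof}
Let $u$ be a real solution. In the variables $y=(rG)^{1/2}u$ and $p=(rG)^{-1/2}v$, the equation $Au=-r^2u$ reads
\[
y'=rJG^{-1}p+\Gamma y,\qquad p'=rG^{-1}y-\Gamma^\top p+O(|y|/r).
\]
Put $a=y_++p_+$, $b=y_+-p_+$, $w=y_-+ip_-$ and $\varrho=|a|+|b|+|w|$. Then
\begin{gather*}
a'=rG_+^{-1}a+O(\varrho),\qquad b'=-rG_+^{-1}b+O(\varrho),\\
w'=(ir\Omega+K)w+K_1\bar w+O(|a|+|b|+\varrho/r).
\end{gather*}
Integrate the first equation from $x=1$ and the second from $x=0$. For some $\delta>0$ this gives
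\begin{equation}\label{eq:ab}
|a(x)|\le e^{-\delta r(1-x)}|a(1)|+\frac Cr\|\varrho\|_\infty,\qquad
|b(x)|\le e^{-\delta rx}|b(0)|+\frac Cr\|\varrho\|_\infty .
\end{equation}
Since $ir\Omega$ is skew-Hermitian, Gronwall's inequality gives
\[
\|w\|_\infty\le C\big(|w(0)|+\|a\|_{L^1}+\|b\|_{L^1}\big).
\]
Normalize $u$ by $|Y|^2+|\Pi|^2=1$. We have $Y=(y(0),y(1))$ and $\Pi=(-p(0),p(1))+O(1/r)$. The estimates above then yield $\|\varrho\|_\infty\le C+C\|\varrho\|_\infty/r$, so $\|\varrho\|_\infty=O(1)$. By \eqref{eq:ab},
\[
|a(0)|+|b(1)|+\|a\|_{L^1}+\|b\|_{L^1}=O(1/r).
\]
In particular $\Pi_+=Y_++O(1/r)$. Equivalently, $(Y+i\Pi)_+=i(Y-i\Pi)_++O(1/r)$.

Because $\Omega>0$, the equation $i(\Omega\Xi+\Xi\Omega)=K_1$ has a unique solution $\Xi(x)$, which is smooth. No separation of the eigenvalues of $\Omega$ is needed here. The function $\tilde w=w+r^{-1}\Xi\bar w$ satisfies \eqref{eq:model} with $z=r$, up to an error of $L^1$ norm $O(1/r)$. The propagators of \eqref{eq:model} are unitary, so
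\[
w(1)=Uw(0)+O(1/r),\qquad \bar w(0)=U^\top\bar w(1)+O(1/r).
\]
Up to $O(1/r)$ we have $(Y+i\Pi)_-=(\bar w(0),w(1))$ and $(Y-i\Pi)_-=(w(0),\bar w(1))$.

This proves the estimate on the vectors $Y-i\Pi$ that come from real solutions. These form a real subspace of dimension $2n$ on which, by \eqref{eq:green}, the Hermitian product is real. That subspace contains a unitary basis of $\C^{2n}$, and the result follows. The constants depend only on bounds for $P^{-1}$, for the coefficients and for finitely many of their derivatives.
\end{proof}

By Lemma \ref{lem:cont}, Proposition \ref{prop:wkb} and \eqref{eq:det}, we have $e^{2\pi i\Phi(r)}=\pm e^{2i\ell r}+O(1/r)$ with a fixed sign. Since $\Phi$ is continuous, there is a number $c_0\in\frac12\Z$ such that
\begin{equation}\label{eq:c0}
N(r)=\frac{\ell r}\pi+c_0+f(\cR\,\cU(r))+O(1/r).
\end{equation}
This holds with the same uniformity as in Proposition \ref{prop:wkb}. The block $\cR_{++}$ is real symmetric, so $1-i\cR_{++}$ is invertible. We define
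\begin{equation}\label{eq:c}
\begin{aligned}
c&=c_0+f(i\cR_{++})=c_0+\tfrac1\pi\Tr\arctan\cR_{++},\\
\Sigma&=\cR_{--}+i\cR_{-+}(1-i\cR_{++})^{-1}\cR_{+-}.
\end{aligned}
\end{equation}

\begin{proposition}\label{prop:mean}
The matrix $\Sigma$ is unitary. There is a constant $C$ such that, for all large $r\notin\{r_k\}$ and all $\ve\ge C/r$,
\begin{equation}\label{eq:sandwich}
f(e^{-i\ve}\Sigma W(r))-C\ve\ \le\ \cE(r)-c\ \le\ f(e^{i\ve}\Sigma W(r))+C\ve .
\end{equation}
Moreover
\begin{equation}\label{eq:int}
\int_0^R(\cE(r)-c)\,dr=O(\log R).
\end{equation}
Finally $|\cE(r)-c|\le\nu+O(1/r)$. If $X$ is a product of two subspaces of $\R^n$, then $|\cE(r)-c|\le\nu/2+O(1/r)$.
\end{proposition}

\begin{proof}
For $T_0=\cR\,(i\oplus W(r))$ we have $(T_0)_{++}=i\cR_{++}$ and $\widehat{T_0}=\Sigma W(r)$. By Lemma \ref{lem:schur}, $\Sigma$ is unitary. For $T=\cR\,\cU(r)$, Proposition \ref{prop:wkb} gives
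\[
T_{++}=i\cR_{++}+O(1/r),\qquad \widehat T=\Sigma W(r)+O(1/r).
\]
By Lemma \ref{lem:schur} and \eqref{eq:c0}, $\cE(r)-c=f(\widehat T)+O(1/r)$ for large $r\notin\{r_k\}$. Lemma \ref{lem:jump}(ii) now gives \eqref{eq:sandwich}.

On a subinterval of $[R,2R]$ take $\ve=C/R$, and apply Lemma \ref{lem:mean} to $e^{\pm i\ve}\Sigma W$. The integral of $\cE-c$ over that subinterval is then bounded independently of $R$. A dyadic decomposition gives \eqref{eq:int}.

The first pointwise bound holds because $\Sigma W$ has order $2\nu$. If $X$ is a product, then $\Sigma$ is block diagonal with respect to the two end points, and \eqref{eq:off} halves the bound. Both bounds extend to the points $r_k$ by right continuity.
\end{proof}

In particular the Morse index exists and equals $c+\nu/2$. It remains to identify $c$.

\section{The conjugate index}\label{sec:con}

In this section and the next, $X=0$. For $0\le t\le1$, let $h_t$ be the form \eqref{eq:h} on $H^1_0$ with coefficients
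\[
P(tx),\qquad tQ(tx),\qquad t^2S(tx).
\]
It is the Hessian at the $p$-geodesic $x\mapsto\gamma(tx)$ of the potential $t^2V(tx,\cdot)$, written in the induced frame. Denote by $A_t$, $N_t$, $\cU_t$, $\ell_t$ the corresponding objects. The form $h_0$ is nondegenerate.

For $\lambda\in\C$, let $b(x)$ be the matrix solution of $A_tb=\lambda b$ with $b(0)=0$ and $P(0)b'(0)=1$. Put $\Delta(t,\lambda)=\det b(1)$. This function is entire in $\lambda$ and vanishes exactly at the eigenvalues of $h_t$. In particular the zeros of $\Delta(t,is)$, for real $s$, are the points with $s=0$ and $t$ conjugate.

\begin{definition}
Let $\mathcal O=(0,1)\times(-1,1)$ and $\rho_\ve(t,s)=\Delta(t,-\ve+is)$. For small $\ve>0$ we set
\[
\icon(\gamma)=\deg(\rho_\ve,\mathcal O,0),\qquad
\ispec(\gamma)=-\spfl\big(h_t+\ve\|\cdot\|_{L^2}^2,[0,1]\big).
\]
\end{definition}

For nondegenerate $\gamma$ one may take $\ve=0$. If moreover the frame is parallel and $g$-orthonormal, then $\rho_0$ is the Wronskian of \cite{MPP}, and we recover the two indices defined there. As in that paper, the sign is fixed by requiring Riemannian conjugate points to count positively. With the usual orientation of the plane this calls for a plus sign before the degree, although the arXiv version of \cite{MPP} prints a minus sign.

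We use the standard properties of the spectral flow of Fredholm forms \cite{FPR}, \cite[\S2]{MPP}. It is additive, independent of the trivialization, and invariant under homotopies with nondegenerate ends. When all crossing forms are nondegenerate, it is the sum of their signatures.

The number $\ispec(\gamma)$ does not depend on $\bar g$. To see this, join two auxiliary metrics by a segment, with $L^2$ products $(\cdot,\cdot)_\sigma$. It is enough to show that $h+\ve(\cdot,\cdot)_\sigma$ is nondegenerate for all small $\ve>0$, uniformly in $\sigma$. If not, there are null vectors $u_j$ of unit $H^1$ norm corresponding to $\ve_j\to0$ and $\sigma_j\to\sigma$. Since $h$ is Fredholm, a subsequence converges to some $u\ne0$ in $\ker h$. Testing with $u$ gives $(u_j,u)_{\sigma_j}=0$, which is impossible for large $j$.

\begin{lemma}\label{lem:order}
The order of a zero of $\Delta(t,\cdot)$ equals its multiplicity as an eigenvalue of $h_t$.
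\end{lemma}

\begin{proof}
Write $b=b(1)$, and let $v$ be the value at $x=1$ of the corresponding momentum matrix. The multiplicity of the eigenvalue is $\dim\ker b$. By \eqref{eq:green}, $v^\top b=b^\top v$. By uniqueness for the Cauchy problem, $v$ is injective on $\ker b$. Hence $v(\ker b)$ is the orthogonal complement of the range of $b$. For $0\ne\xi\in\ker b$, Green's formula gives
\[
\langle(\partial_\lambda b)\xi,v\xi\rangle=\int_0^1|b(x)\xi|^2dx>0 .
\]
So $\partial_\lambda b$ induces an isomorphism from the kernel of $b$ to its cokernel, which proves the lemma.
\end{proof}

Call a partition $0=t_0<\dots<t_q=1$, together with positive numbers $R_1,\dots,R_q$, \emph{admissible} if $\Delta(t,-R_j^2)\ne0$ for $t_{j-1}\le t\le t_j$. By compactness, admissible partitions exist with all $R_j$ as large as we please.

\begin{proposition}\label{prop:flow}
For every admissible partition,
\[
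\icon(\gamma)=\sum_{j=1}^q\big(N_{t_j}(R_j)-N_{t_{j-1}}(R_j)\big)=\ispec(\gamma).
\]
\end{proposition}

\begin{proof}
Take $\ve<\min R_j^2$ so small that no $h_{t_j}$ has an eigenvalue in $[-\ve,0)$. Consider the box
\[
t_{j-1}\le t\le t_j,\qquad -R_j^2\le\re\lambda\le-\ve,\qquad|\im\lambda|\le1 .
\]
The function $\Delta$ does not vanish on its edges, so the winding numbers of $\Delta$ around the six oriented faces add up to zero. Three faces contain no zeros. Orient the box by $(t,\re\lambda,\im\lambda)$. By Lemma \ref{lem:order}, the faces $t=t_j$ and $t=t_{j-1}$ contribute $N_{t_j}(R_j)$ and $-N_{t_{j-1}}(R_j)$. The face $\re\lambda=-\ve$ contributes minus the degree of $\rho_\ve$ on $(t_{j-1},t_j)\times(-1,1)$. Summing over $j$ gives the first equality.

Next consider the forms $h_t-\lambda\|\cdot\|_{L^2}^2$ on the rectangle formed by the real points of the box. Their spectral flow around its boundary is zero. The side $\lambda=-R_j^2$ has no crossings. On the sides $t=t_{j-1}$ and $t=t_j$, run with $\lambda$ increasing, all crossing forms are negative definite, and the spectral flow is $-N_t(R_j)$. Hence the spectral flow along the side $\lambda=-\ve$ is $N_{t_{j-1}}(R_j)-N_{t_j}(R_j)$. Summing over $j$ gives the second equality.
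\end{proof}

The proof also shows that the definitions do not depend on the small number $\ve$.

\section{Proof of Theorems \ref{thm:main} and \ref{thm:sharp}}\label{sec:proof}

For fixed end points we have $\cR=-1$, $\Sigma=-1$ and $c=c_0-(n-\nu)/2$. By \eqref{eq:off}, the inequalities \eqref{eq:sandwich} become
\begin{equation}\label{eq:dir}
f(e^{-2i\ve}U^\top U)-C\ve\ \le\ \cE(r)-c\ \le\ f(e^{2i\ve}U^\top U)+C\ve ,
\end{equation}
where $U=U(r)$. We use them with $\ve=C/r$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $c_0(t)$ and $c(t)$ be the constants associated with $h_t$. Choose an admissible partition with the $R_j$ so large that the error in \eqref{eq:c0} at $r=R_j$ is less than $1/8$ for all $t$.

On $[t_{j-1},t_j]$ the matrix $-\cU_t(R_j)$ does not have the eigenvalue $1$. So the function $\ell_tR_j/\pi+f(-\cU_t(R_j))$ is continuous in $t$ there. The function $N_t(R_j)-c_0(t)$ stays within $1/8$ of it and takes values in $\frac12\Z$. It is therefore constant on $[t_{j-1},t_j]$. By Proposition \ref{prop:flow},
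\[
c(1)-c(0)=c_0(1)-c_0(0)=\icon(\gamma)=\ispec(\gamma).
\]

At $t=0$ the operator is $-P(0)\,d^2/dx^2$. Its counting function is $\sum_{j=1}^\nu\lfloor\omega_jr/\pi\rfloor$, where the $\omega_j$ are the eigenvalues of $\Omega(0)$. By \eqref{eq:int}, $c(0)=-\nu/2$. Thus
\begin{equation}\label{eq:value}
c=\icon(\gamma)-\nu/2,
\end{equation}
and all the assertions follow from Proposition \ref{prop:mean}.
\end{proof}

Formula \eqref{eq:lorentz} follows from \eqref{eq:bounds}, because $N(r_k)\ge k$ and $N(r)\le k-1$ for $r<r_k$. If $P^2=1$, then $\Omega=1$, $\ell=\nu$, and $U(r)$ is $e^{ir}$ times a real orthogonal matrix. So $U^\top U=e^{2ir}$, and \eqref{eq:dir} with right continuity gives $\cE((k+\frac12)\pi)=c+O(1/k)$. This proves \eqref{eq:adapted}, since both sides of that formula are integers.

For Theorem \ref{thm:sharp}(ii) we need a system in which two modes are exchanged by reflection at all high frequencies.

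\begin{lemma}\label{lem:swap}
There is a smooth path $\omega(x)$, $0\le x\le1$, of real symmetric $2\times2$ matrices, vanishing for $x\ge1/3$, with the following property. If $\Psi_r$ is the propagator of $w'=ir\omega w$ from $0$ to $1$, then
\[
\Psi_r\Psi_r^\top\longrightarrow-i\begin{pmatrix}0&1\\1&0\end{pmatrix}\qquad\text{as }r\to\infty .
\]
\end{lemma}

\begin{proof}
Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices; $\sigma_1$ and $\sigma_3$ are real. Let $\tau(x)$ be smooth and nondecreasing, equal to $e^{-1/x}$ near $0$ and to $1$ for $x\ge1/3$. Put
\[
\chi=\log\tau-\tfrac12\log^2\tau,\qquad \omega=\tau'\,(\sigma_3\cos2\chi+\sigma_1\sin2\chi).
\]
Near $0$ the function $\chi$ is a polynomial in $1/x$ and $\tau'$ is flat. Hence $\omega$ is smooth on $[0,1]$.

We take $\tau\in(0,1]$ as the variable and denote $d/d\tau$ by a dot. Then $\dot\chi=m/\tau$ with $m=1-\log\tau$. The propagator $\Psi(\tau)$ solves $\dot\Psi=ir\,e^{-i\chi\sigma_2}\sigma_3e^{i\chi\sigma_2}\Psi$ with $\Psi(0)=1$. The matrix $Z=e^{i\chi\sigma_2}\Psi\sigma_2\Psi^*e^{-i\chi\sigma_2}$ therefore satisfies
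\[
\dot Z=i[H,Z],\qquad H=r\sigma_3+\frac m\tau\sigma_2,\qquad Z(0+)=\sigma_2 .
\]
Write $H=\|H\|\,a$, where $a=\sigma_2\cos\psi+\sigma_3\sin\psi$ and $\psi=\arctan(r\tau/m)$. The angle $\psi$ increases with $\tau$. Set
\[
\beta=\frac{\dot\psi}{2\|H\|}=\frac{m+1}{2m^2}\cdot\sin\psi\cos^2\psi,\qquad Z_1=a+\beta\sigma_1 .
\]
Since $i[a,\sigma_1]=2\,da/d\psi$, we get $\dot Z_1-i[H,Z_1]=\dot\beta\sigma_1$. Also $\beta(0+)=0$ and $Z_1(0+)=\sigma_2$. The flow of $i[H,\cdot\,]$ preserves norms, so $\|Z(1)-Z_1(1)\|$ is at most the total variation of $\beta$.

This variation tends to zero as $r\to\infty$. Indeed, the first factor of $\beta$ is increasing, bounded, independent of $r$, and tends to $0$ with $\tau$. The second factor has supremum and total variation at most $1$. So the variation of $\beta$ on $(0,\tau_0]$ is small with $\tau_0$, uniformly in $r$. On $[\tau_0,1]$ the second factor and its variation tend to zero, because $\psi(\tau_0)\to\pi/2$.

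At $\tau=1$ we have $\chi=0$ and $Z_1\to\sigma_3$. Thus $\Psi_r\sigma_2\Psi_r^*\to\sigma_3$. Since $\Psi_r\in SU(2)$, we have $\Psi_r^\top=\sigma_2\Psi_r^*\sigma_2$. Hence $\Psi_r\Psi_r^\top\to\sigma_3\sigma_2=-i\sigma_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
The upper bound in \eqref{eq:limsup} is contained in \eqref{eq:bounds}. For the lower bound, suppose that $\cE(r)\le a$ for large $r$. Then $N(r)\le\lfloor\ell r/\pi+a\rfloor$, and taking mean values gives $c\le a-\frac12$. By \eqref{eq:value}, this is the lower bound.

(i) Under either hypothesis, the negative subbundle is an orthogonal sum of smooth subbundles on which $\Omega$ acts by smooth scalar functions, and any two of these functions agree at only finitely many points. In the analytic case this is Rellich's theorem \cite[II, \S6]{K}. Choose the frame adapted to these subbundles, so that $\Omega$ is diagonal. Let $K_0$ be the block diagonal part of $K$, and put $\Lambda(x)=\int_0^x\Omega$.

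The substitution $w=e^{ir\Lambda}\tilde w$ turns \eqref{eq:model} into $\tilde w'=K_r\tilde w$, where $K_r=e^{-ir\Lambda}Ke^{ir\Lambda}$ is uniformly bounded. Integrating by parts away from the finitely many stationary points of the phases, we see that $\int_0^x(K_r-K_0)\to0$ uniformly in $x$. An integration by parts in Duhamel's formula then shows that the propagator of $K_r$ converges to that of $K_0$. The latter is real orthogonal and commutes with $\Lambda(1)$. Consequently
\[
U(r)^\top U(r)=e^{2ir\Lambda(1)}+o(1).
\]
By Dirichlet's approximation theorem there are $s_j\to\infty$ with $e^{2is_j\Lambda(1)}\to1$. Fix a small $\sigma>0$, and apply \eqref{eq:dir} at points $r=s_j\pm\sigma+o(1)$ different from all $r_k$. Along these points
\[
\cE(r)-c\longrightarrow f\big(e^{\pm2i\sigma\Lambda(1)}\big)=\pm\Big(\frac\nu2-\frac{\sigma\ell}\pi\Big).
\]
Letting $\sigma\to0$ and using \eqref{eq:bounds} proves (i).

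(ii) We first show that every smooth positive definite path $\Omega$ is realized, with $K=0$, by some auxiliary metric. In a parallel $g$-orthonormal frame the Hessian is $\int\langle J\xi',\xi'\rangle$ plus terms without derivatives. Put $G_-=\Omega^{-1}$ and
\[
\xi=Fu,\qquad F=1_{n-\nu}\oplus OG_-,
\]
where the orthogonal matrix $O(x)$ is to be chosen. Define $\bar g(\xi,\xi)=|u|^2$. Then $P=1\oplus(-G_-^2)$ and $P^{-1}Q=F^{-1}F'$. With $\alpha=O^\top O'$, formula \eqref{eq:Gamma} gives
\[
K=\widetilde K-\tfrac12\big(G_-^{-1/2}\alpha G_-^{1/2}+G_-^{1/2}\alpha G_-^{-1/2}\big),
\]
where $\widetilde K$ does not depend on $O$. In an eigenbasis of $G_-$, the bracket multiplies each entry of $\alpha$ by a positive number. So $K=0$ has a unique skew-symmetric solution $\alpha$, which is smooth. We take $O$ with $O'=O\alpha$ and $O(0)=1$.

Let $\omega$ be as in Lemma \ref{lem:swap}. Let $\omega_1$ be the $\nu\times\nu$ matrix which acts as $\omega$ on each of the coordinate pairs $(1,2),(3,4),\dots$, and as zero on any remaining coordinate. Define $\omega_2$ in the same way with the pairs $(2,3),(4,5),\dots$. Take
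\[
\Omega(x)=a+\omega_1(x)+\omega_2(1-x),
\]
with the constant $a$ so large that $\Omega>0$. Let $\Psi^{(j)}$ be the propagator of $ir\omega_j$. Reversing a symmetric coefficient transposes the propagator, so $U=e^{iar}(\Psi^{(2)})^\top\Psi^{(1)}$. Hence $U^\top U$ is conjugate to
\[
e^{2iar}\,\Psi^{(1)}(\Psi^{(1)})^\top\,\Psi^{(2)}(\Psi^{(2)})^\top=e^{2iar}T_\infty+o(1).
\]
By Lemma \ref{lem:swap}, $T_\infty$ is a unitary monomial matrix. Its permutation is the product of $(1\,2)(3\,4)\cdots$ and $(2\,3)(4\,5)\cdots$, which is a cycle of length $\nu$.

So the eigenvalues of $e^{i\theta}T_\infty$ are equally spaced on the circle, and $|f(e^{i\theta}T_\infty)|\le\frac12$ for every real $\theta$. By \eqref{eq:dir} and Lemma \ref{lem:jump}(ii),
\[
\limsup\cE\le c+\tfrac12=\icon(\gamma)-\tfrac{\nu-1}2 .\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:ends}}\label{sec:ends}

By Proposition \ref{prop:mean}, only the value of $c$ remains to be found. We mark by a superscript $X$ or $0$ the objects belonging to the given end point condition or to fixed end points. The matrix $\cU(r)$ can be taken to be the same for both problems, since $B$ does not affect the fixed end point problem.

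By Lemma \ref{lem:cont}, $\Phi^X-\Phi^0$ is continuous and $e^{2\pi i(\Phi^X-\Phi^0)}=\det\cR$. So $\Phi^X-\Phi^0$ is constant on $(0,\infty)$. Its limit at infinity is $c_0^X-c_0^0$. For small $r>0$ both counting functions vanish, and therefore
\begin{equation}\label{eq:diff}
c_0^X-c_0^0=f(-\cU(r))-f(\cR\,\cU(r)).
\end{equation}
For such $r$, a solution of $Au=-r^2u$ is determined by $\partial u$. Hence $\Pi=\cM Y$ with $\cM$ real symmetric, and $\cU=(1+i\cM)(1-i\cM)^{-1}$. Let $\cM_X$ be the compression of $\cM$ to $\mathbf G^{1/2}X$. It is invertible, because $-r^2$ is not an eigenvalue of the problem with condition $X$.

\begin{lemma}\label{lem:sign}
$f(\cR\,\cU)-f(-\cU)=\frac12\sgn\cM_X$, where $\sgn$ denotes the signature.
\end{lemma}

\begin{proof}
We have $1+\cU=2(1-i\cM)^{-1}$ and $1-\cR\,\cU=2(1-E_X-iE_X\cM)(1-i\cM)^{-1}$. Thus
\[
\det(1-\cR\,\cU)=\det(1+\cU)\det(-i\cM_X).
\]
Replace $\cM$ by $(1-s)\cM+is$, with $0\le s\le1$. The identity persists, and $\cU$ becomes a strict contraction for $s>0$. Let $m_j$ be the eigenvalues of the original $\cM_X$. Then the function
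\[
f(\cR\,\cU)-f(-\cU)+\frac1\pi\sum_j\arg\big(s-i(1-s)m_j\big)
\]
is continuous in $s$ with values in $2\Z$. It vanishes at $s=1$, where $\cU=0$. Its vanishing at $s=0$ is the claim.
\end{proof}

\begin{lemma}\label{lem:kappa}
For small $r>0$ the index of $\cM_X$ is $\kappa$.
\end{lemma}

\begin{proof}
Put $\ve=r^2$. By \eqref{eq:green}, $\cM_X$ is congruent to the form $q(\eta)=h(u)+\ve\|u\|^2$ on $X$, where $Au=-\ve u$, $\partial u=\eta$, and the norm is that of $L^2$.

Let $A^0$ be the Dirichlet realization of $A$, and let $E_0$ be the orthogonal projection onto its kernel. Write $X=X_1\oplus X_2$ with $X_1=\partial\cJ_X$. Choose smooth functions $\phi=\phi_\eta$, linear in $\eta\in X$, with $\partial\phi=\eta$. For $\eta\in X_1$ we require that $A\phi=0$ and $E_0\phi=0$. Then $u=\phi-(A^0+\ve)^{-1}(A+\ve)\phi$, and so
\[
q(\eta)=h(\phi)+\ve\|\phi\|^2-\big((A^0+\ve)^{-1}(A+\ve)\phi,(A+\ve)\phi\big)_{L^2}.
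\]
Since $(A^0+\ve)^{-1}=\ve^{-1}E_0+O(1)$, we obtain
\[
q|_{X_1}=h(\phi)+\ve\|\phi\|^2+O(\ve^2),\qquad q|_{X_2}=-\ve^{-1}\|E_0A\phi\|^2+O(1),
\]
and the mixed terms are $O(1)$.

By the Fredholm alternative, $E_0A\phi_\eta=0$ only if $\eta\in X_1$. Thus $q|_{X_2}$ is negative definite, with inverse $O(\ve)$. Its Schur complement on $X_1$ is $h(\phi)$ plus a positive definite form of size $O(\ve)$. For small $\ve$ this has the same index as $\eta\mapsto h(\phi_\eta)$. That index equals $\ind(h|_{\cJ_X})$, because by \eqref{eq:green} $\ker A^0$ lies in the kernel of $h|_{\cJ_X}$. Adding $\dim X_2$ gives $\kappa$.
\end{proof}

By \eqref{eq:diff} and the two lemmas, $c_0^X-c_0^0=\kappa-d/2$. Then \eqref{eq:c} gives
\[
c^X-c^0=\kappa-\frac d2+\frac1\pi\Tr\Big(\arctan\cR_{++}+\frac\pi4\Big).
\]
Let $E_+=\frac12(1+J\oplus J)$. The matrix $\cR_{++}+1=2E_+E_XE_+$ has the same nonzero eigenvalues as $2E_XE_+E_X$. The eigenvalues of the latter on $\mathbf G^{1/2}X$ are $1+k_1,\dots,1+k_d$. Since $\arctan(-1)+\pi/4=0$, we conclude that
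\[
c^X-c^0=\kappa-\frac d4+\frac1\pi\sum_{j=1}^d\arctan k_j .
\]
Together with \eqref{eq:value}, this proves Theorem \ref{thm:ends}.\qed

\begin{example}
In the Minkowski plane take $h(u)=\int(u_1'^2-u_2'^2)$, with $u(0)=0$ and $u(1)\in\R(\cos\alpha,\sin\alpha)$, $0<\alpha<\pi/2$. Let $\bar g$ be Euclidean. The $r_k$ are the positive roots of
\[
\tan r=\tan^2\alpha\,\tanh r .
\]
There is a root in $(0,\pi/2)$ exactly when the line is timelike, that is, when $\kappa=1$. The other roots are $j\pi+\beta+o(1)$, $j\ge1$, where $\beta=\arctan(\tan^2\alpha)$. Thus the Morse index is $\kappa-\beta/\pi$. This agrees with the theorem, since $k_1=\cos2\alpha=\tan(\pi/4-\beta)$.
\end{example}

\begin{example}
For a closed $p$-geodesic, $\mathcal B$ is the diagonal. If $\bar g$ takes the same value at both ends, then $n-\nu$ of the $k_j$ equal $1$ and the others equal $-1$. So
\[
\iMor(\gamma,\mathcal B)=\icon(\gamma)+\kappa-\nu/2,
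\]
independently of $\bar g$. In view of the next section, this is consistent with Gilkey's theorem \cite{Gi} on the rigidity of eta invariants of even order operators on closed manifolds of odd dimension.
\end{example}

\section{Relation with regularized determinants}\label{sec:zeta}

Let $\zeta_\pm(s)=\sum|\lambda|^{-s}$, summed over the positive, respectively the negative, eigenvalues of $h$. The \emph{eta invariant} is $\eta(h)=\zeta_+(0)-\zeta_-(0)$. Assign the argument $\pi$ to the negative eigenvalues, and put
\[
\zeta(s)=\zeta_+(s)+e^{-i\pi s}\zeta_-(s),\qquad \log\det h=-\zeta'(0).
\]
Regularized determinants of ordinary differential operators are known to be given by Wronskians \cite{LS,BFK}. The determinant itself retains the index only modulo $2$. Its logarithm retains all of it.

\begin{proposition}
For every end point condition, $\zeta_\pm$ extend meromorphically to $\re s>-\frac12$ and are regular at $0$, and
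\[
\zeta_-(0)=\iMor(\gamma,\mathcal B)-\nu/2 .
\]
For fixed end points and every auxiliary metric,
\[
\frac1\pi\im\log\det h=\icon(\gamma)-\frac\nu2,\qquad
\eta(h)+m(1)=-2\icon(\gamma)-\frac{n-2\nu}2 .
\]
\end{proposition}

\begin{proof}
For $\re s>\frac12$ we have $\zeta_-(s)=2s\int_0^\infty r^{-2s-1}N(r)\,dr$. This equals
\[
c+\frac{2s\ell}{\pi(2s-1)}+2s\int_0^1\frac{N(r)}{r^{2s+1}}\,dr+2s\int_1^\infty\frac{\cE(r)-c}{r^{2s+1}}\,dr .
\]
The first integral is entire, since $N$ vanishes near $0$. By \eqref{eq:int} and an integration by parts, the second extends holomorphically to $\re s>-\frac12$. Hence $\zeta_-(0)=c$. The same argument applied to $-h$, which is the Hessian for $(-g,-V)$, deals with $\zeta_+$.

Both functions are real on the real axis, so $\im\log\det h=\pi\zeta_-(0)$. For fixed end points this is evaluated by \eqref{eq:value}. The spectral index for $(-g,-V)$ is
\[
\spfl\big(h_t-\ve\|\cdot\|_{L^2}^2,[0,1]\big)=-\ispec(\gamma)-m(1).
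\]
Theorem \ref{thm:main} therefore gives $\zeta_+(0)=-\icon(\gamma)-m(1)-(n-\nu)/2$. Subtracting $\zeta_-(0)$ yields the formula for $\eta(h)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} A. Abbondandolo, P. Majer, \emph{A Morse complex for Lorentzian geodesics}, arXiv:math/0605261.

\bibitem{At} F. V. Atkinson, \emph{Discrete and Continuous Boundary Problems}, Academic Press, 1964.

\bibitem{BTZ} W. Ballmann, G. Thorbergsson, W. Ziller, \emph{Closed geodesics on positively curved manifolds}, Ann. of Math. 116 (1982).

\bibitem{BP} P. Benevieri, P. Piccione, \emph{On a formula for the spectral flow and its applications}, arXiv:0801.4102.

\bibitem{Bo} N. P. Bondarenko, \emph{Spectral data asymptotics for the matrix Sturm--Liouville operator}, arXiv:1909.03810.

\bibitem{BFK} D. Burghelea, L. Friedlander, T. Kappeler, \emph{On the determinant of elliptic boundary value problems on a line segment}, Proc. Amer. Math. Soc. 123 (1995), 3027--3038.

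\bibitem{CLM} S. E. Cappell, R. Lee, E. Y. Miller, \emph{On the Maslov index}, Comm. Pure Appl. Math. 47 (1994).

\bibitem{CK} D. Chelkak, E. Korotyaev, \emph{Weyl--Titchmarsh functions of vector-valued Sturm--Liouville operators on the unit interval}, arXiv:0808.2547.

\bibitem{FPR} P. M. Fitzpatrick, J. Pejsachowicz, L. Recht, \emph{Spectral flow and bifurcation of critical points of strongly-indefinite functionals, I}, J. Funct. Anal. 162 (1999).

\bibitem{GPP} R. Giamb\`o, P. Piccione, A. Portaluri, \emph{On the Maslov index of symplectic paths that are not transversal to the Maslov cycle. Semi-Riemannian index theorems in the degenerate case}, arXiv:math/0306187.

\bibitem{Gi} P. B. Gilkey, \emph{The eta invariant of even order operators}, Lecture Notes in Math. 1410, Springer, 1989.

\bibitem{H} A. D. Helfer, \emph{Conjugate points on spacelike geodesics or pseudo-self-adjoint Morse--Sturm--Liouville systems}, Pacific J. Math. 164 (1994).

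\bibitem{Hu} A. Hussein, \emph{Sign-indefinite second order differential operators on finite metric graphs}, arXiv:1211.4144.

\bibitem{K} T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.

\bibitem{KS} T. Kottos, U. Smilansky, \emph{Periodic orbit theory and spectral statistics for quantum graphs}, Ann. Physics 274 (1999).

\bibitem{LW} M. Lesch, K. P. Wojciechowski, \emph{On the $\eta$-invariant of generalized Atiyah--Patodi--Singer boundary value problems}, Illinois J. Math. 40 (1996).

\bibitem{LS} S. Levit, U. Smilansky, \emph{A theorem on infinite products of eigenvalues of Sturm--Liouville type operators}, Proc. Amer. Math. Soc. 65 (1977), 299--302.

\bibitem{MPP} M. Musso, J. Pejsachowicz, A. Portaluri, \emph{A Morse index theorem for perturbed geodesics on semi-Riemannian manifolds}, Topol. Methods Nonlinear Anal. 25 (2005); arXiv:math/0311147.

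\bibitem{PT} P. Piccione, D. V. Tausk, \emph{The Morse index theorem in semi-Riemannian geometry}, Topology 41 (2002); arXiv:math/0011090.

\bibitem{PW} A. Portaluri, L. Wu, \emph{Spectral flow, Brouwer degree and Hill's determinant formula}, arXiv:2006.00956.

\bibitem{PWY} A. Portaluri, L. Wu, R. Yang, \emph{A generalized index theory for non-Hamiltonian system}, arXiv:2301.06900.

\bibitem{W} N. Waterstraat, \emph{A $K$-theoretic proof of the Morse index theorem in semi-Riemannian geometry}, Proc. Amer. Math. Soc. 140 (2012).

\bibitem{Z} C. Zhu, \emph{A generalized Morse index theorem}, in: Analysis, Geometry and Topology of Elliptic Operators, World Scientific, 2006.

\end{thebibliography}

\end{document}
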